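\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\RR{{\bf R}}
\def\E{{\bf E}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\bf A Short Proof of Relative Fatou's Theorem for $(-\Delta)^{\alpha/2}$-harmonic Functions in Bounded $\kappa$-fat Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u\ge 0$ and $h>0$ be $(-\Delta)^{\alpha/2}$-harmonic in a bounded $\kappa$-fat open set $D$, with $h=0$ outside $D$. Kim \cite{K} proved that $u/h$ has non-tangential limits almost everywhere with respect to the Martin measure of $h$. We give a short proof of this theorem in its full generality. One stopping time shows that the non-tangential upper limit of a ratio of Martin integrals is at most a constant times the Radon--Nikodym derivative of their measures. By linearity, this rough bound already forces convergence and identifies the limit. The proof needs no conditioned process, martingale convergence theorem, zero-one law, fine topology or covering lemma. The same bound gives the version for non-local Feynman--Kac transforms in a few lines.
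\end{abstract}

\noindent {\bf Mathematics Subject Classification}: Primary 31B25; Secondary 60J45, 60J50

\medskip

\noindent {\bf Keywords and phrases:} relative Fatou's theorem, symmetric stable process, Martin kernel, balayage, non-tangential limit, Feynman--Kac transforms

\section{Introduction}

The study of non-tangential limits of harmonic functions begins with Fatou's work \cite{F} on the disk. Doob \cite{D1} found the relative form of the theorem: in a ball, a quotient $u/h$ of positive harmonic functions converges non-tangentially outside a null set for the measure that represents $h$. Wu \cite{W} carried this over to Lipschitz domains.

For $(-\Delta)^{\alpha/2}$ with $0<\alpha<2$ the literal analogue fails (Bass and You \cite{BY}), and one takes a denominator that vanishes outside the open set. Results of this kind were obtained by Bogdan and Dyda \cite{BD} in $C^{1,1}$ domains and by Michalik and Ryznar \cite{MR} in Lipschitz domains, for numerators that also vanish outside. Kim \cite[Theorem 3.13]{K} proved the theorem for every bounded $\kappa$-fat open set and every nonnegative harmonic numerator. Our purpose is to give a simpler proof of Kim's theorem, which is Theorem \ref{T:main} below.

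We know of three earlier methods for such theorems. The first, used in \cite{K} and for other jump processes in \cite{KS,KL}, works with conditioned processes. One shows that the process conditioned on a boundary point converges to that point, and that $u/h$ converges along its paths. A hitting estimate, a zero-one law and a Harnack inequality with constant close to $1$ then transfer the limit to the Stolz set. The second method starts from the Fatou--Na\"{\i}m--Doob theorem on minimal fine limits (\cite{N,D2}; see \cite[Chapter 9]{AG}) and makes the same transfer by means of minimal thinness \cite{BrD,HW}. The third \cite{W,MR} combines estimates of the Martin kernel at all scales with the differentiation theorem for measures; in these two papers the domain is Lipschitz.

The first two methods produce a limit of another kind and must then transfer it without losing any constant. We observe that a constant may be lost. Write $M\sigma$ for the Martin integral of a finite measure $\sigma$. We prove directly that, with non-tangential approach,
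\begin{equation}\label{e:intro}
\limsup_{x\to z}\frac{M\sigma(x)}{M\nu(x)}\le C\,\frac{d\sigma}{d\nu}(z)\qquad\mbox{for $\nu$-a.e. } z .
\end{equation}
Taking $\sigma=|\mu-q\nu|$ with $q$ rational gives $M\mu/M\nu\to d\mu/d\nu$, whatever the value of $C$. The inequality behind (\ref{e:intro}) also disposes of the part of $u$ that is not a Martin integral. Of all the steps in the first two methods, only a counterpart of the hitting estimate remains (Lemma \ref{L:key}), and we prove it without pointwise bounds for the Green function.

Apart from basic properties of the process, we quote three theorems: the Harnack inequality, the boundary Harnack principle and the Martin representation. All three predate \cite{K} and are quoted there as well. The 3G theorem, which \cite{K} also needs, is not used, and the proof of Theorem \ref{T:main} relies on nothing proved in \cite{K}.

Several of the ideas are borrowed. Lemma \ref{L:key} plays the role of \cite[Propositions 3.1 and 3.10]{K}. Placing balls around a non-tangential sequence is the device of Brelot and Doob \cite{BrD} and Hunt and Wheeden \cite{HW}. Integrating the balayage of the Martin kernel against $\nu$ comes from the theory of Na\"{\i}m and Doob \cite{N,D2}, and Proposition \ref{P:min} is a minimum principle in the spirit of Beurling \cite{Be}. The use of rational $q$ is the familiar argument for Lebesgue points. Our contribution is to join these ideas through (\ref{e:intro}), so that neither limits along paths nor fine limits are required.

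Section 2 fixes the notation and states the quoted results. The proof of the theorem occupies Section 3, and Section 4 treats Feynman--Kac transforms. We write $|B|$ for the Lebesgue measure of $B$, and $c$ for positive constants, varying from line to line, that depend only on the parameters $n,\alpha,\kappa,\beta$ introduced below.

\section{Preliminaries}

Let $n\ge2$ and $0<\alpha<2$. Let $X$ be the symmetric $\alpha$-stable process in $\RR^n$, with generator $-(-\Delta)^{\alpha/2}$, and let $\tau_U$ be its first exit time from an open set $U$.

\begin{defn}
A Borel function $v:\RR^n\to[0,\infty]$ is $(-\Delta)^{\alpha/2}$-harmonic in $U$, or harmonic for short, if
$$
v(x)=\E_x[v(X_{\tau_B})]<\infty,\qquad x\in B,
$$
whenever $B$ is open and relatively compact in $U$. It is regular harmonic if this also holds for $B=U$, and singular harmonic if it is harmonic in $U$ and zero on $U^c$.
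\end{defn}

Thus all harmonic functions in this paper are nonnegative on the whole of $\RR^n$. A function $v$ that is harmonic in $U$ is continuous there. If $\overline{B(a,\rho)}\subset U$, then M.~Riesz's formula for the exit distribution of a ball (see \cite{BGR}) gives
\begin{equation}\label{e:poisson}
v(a)=C_{n,\alpha}\int_{|\xi-a|>\rho}\frac{\rho^\alpha\,v(\xi)\,d\xi}{(|\xi-a|^2-\rho^2)^{\alpha/2}|\xi-a|^{n}}
\ \ge\ C_{n,\alpha}\int_{|\xi-a|>\rho}\frac{\rho^\alpha\,v(\xi)\,d\xi}{|\xi-a|^{n+\alpha}} .
\end{equation}

\begin{thm}\label{T:H}
(Harnack inequality, \cite[Lemma 2]{Bo})
For $L\ge1$ there is $J_L=J_L(n,\alpha)$ such that $v(x_1)\le J_L\,v(x_2)$ whenever $|x_1-x_2|\le L\rho$ and $v$ is harmonic in $B(x_1,\rho)\cup B(x_2,\rho)$.
\end{thm}

From now on $D$ is a bounded $\kappa$-fat open set, where $0<\kappa\le1/2$. This means that, for some $R>0$, to each $z\in\partial D$ and $0<r<R$ there corresponds a point $a(r,z)$ with
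$$
B(a(r,z),\kappa r)\subset D\cap B(z,r).
$$
We do not assume that $D$ is connected. Put $\delta_D(x):={\rm dist}(x,D^c)$.

\begin{thm}\label{T:BHP}
(Boundary Harnack principle, \cite[Theorem 3.1]{SW})
Let $z\in\partial D$ and $0<r<R$. If $v_1,v_2$ are positive and regular harmonic in $D\cap B(z,2r)$ and are zero on $B(z,2r)\setminus D$, then, with $c=c(n,\alpha,\kappa)$,
$$
\frac{v_1(a(r,z))}{v_2(a(r,z))}\le c\,\frac{v_1(w)}{v_2(w)},\qquad w\in D\cap B(z,r/2).
$$
\end{thm}

Let $G$ be the Green function of $D$, so that for Borel $f\ge0$
$$
Gf(x):=\int_D G(x,\xi)f(\xi)\,d\xi=\E_x\int_0^{\tau_D}f(X_t)\,dt .
$$
For $x\in D$, the function $G(x,\cdot)$ is zero on $D^c$ and is positive and harmonic in $D\setminus\{x\}$. It is regular harmonic in each open subset of $D$ at positive distance from $x$. Fix $x_0\in D$ and let $M(x,\xi):=G(x,\xi)/G(x_0,\xi)$.

\begin{thm}\label{T:M}
(Martin representation, \cite[Section 4]{SW} with \cite{KW})
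The limit $M(x,z):=\lim_{D\ni\xi\to z}M(x,\xi)$ exists and is positive and continuous on $D\times\partial D$. The formula
$$
M\sigma(x):=\int_{\partial D}M(x,z)\,\sigma(dz)\quad (x\in D),\qquad M\sigma:=0\ \mbox{ on } D^c,
$$
defines a bijection from the finite positive measures $\sigma$ on $\partial D$ onto the singular harmonic functions in $D$.
\end{thm}

In particular $M(\cdot,z)$ is harmonic in $D$, and $M\sigma(x_0)=\sigma(\partial D)$. Moreover
\begin{equation}\label{e:order}
M\eta\le M\sigma\quad\mbox{implies}\quad \eta\le\sigma .
\end{equation}
Indeed, $M\sigma-M\eta$ is then singular harmonic, so it equals some $M\eta'$, and $\sigma=\eta+\eta'$ by uniqueness.

Finally we recall the balayage operator. For $F$ relatively closed in $D$ and Borel $g\ge0$, let
$$
T_F:=\inf\{t\ge0:X_t\in F\},\qquad P_Fg(x):=\E_x[\,g(X_{T_F});\,T_F<\tau_D],\quad x\in D .
$$
Since the paths are right continuous, $P_Fg$ depends only on the values of $g$ on $F$. The following facts are standard.

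\begin{lemma}\label{L:P}
{\rm (a)} $P_F(Gf)=Gf$ if $f\ge0$ vanishes outside $F$.

{\rm (b)} $P_Fv\le v$ in $D$ if $v$ is harmonic in $D$.
\end{lemma}

\pf
Since $f(X_t)=0$ for $t<T_F$, (a) is the strong Markov property at $T_F$. Part (b) is trivial on $F$. For $x\in D\setminus F$, take open sets $D_k\uparrow D$ with $x\in D_1$ and $\overline{D_k}\subset D_{k+1}$. The mean value property on $D_k\setminus F$ gives $v(x)\ge\E_x[v(X_{T_F});T_F<\tau_{D_k}]$. Let $k\to\infty$, noting that $\tau_{D_k}\uparrow\tau_D$ a.s.\ by quasi-left continuity.
\qed

\section{Relative Fatou's Theorem in Bounded $\kappa$-fat Open Sets}

We use the same approach regions as \cite{K}. For $z\in\partial D$ and $\beta>(1-\kappa)/\kappa$, the Stolz open set is
$$
A_z^\beta:=\left\{y\in D:\ \delta_D(y)<\min\{\delta_D(x_0)/3,\,R\},\ \ |y-z|<\beta\,\delta_D(y)\right\}.
$$
It contains $a(r,z)$ for all small $r$, because $|a(r,z)-z|\le(1-\kappa)r$ and $\delta_D(a(r,z))\ge\kappa r$. So $z$ is a limit point of $A_z^\beta$.

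For $y\in A_z^\beta$, let $B_y$ be the closed ball with center $y$ and radius $\delta_D(y)/2$, and set
$$
p_y(x):=\frac1{|B_y|}\int_{B_y}M(x,\xi)\,d\xi,\qquad x\in D .
$$
This is the Green potential of a function that vanishes outside $B_y$, and $B_y\subset B(z,2|y-z|)$. Hence Lemma \ref{L:P}(a) and the definition of $M(x,z)$ give
\begin{equation}\label{e:p}
P_Fp_y=p_y\ \mbox{ if } B_y\subset F,\qquad\quad \lim_{A_z^\beta\ni y\to z}p_y(x)=M(x,z)\ \mbox{ for } x\in D.
\end{equation}
The next lemma is the only geometric estimate we need.

\begin{lemma}\label{L:key}
There is $C_1=C_1(n,\alpha,\kappa,\beta)$ such that $p_y\le C_1M(\cdot,z)$ in $D$ for all $z\in\partial D$ and $y\in A_z^\beta$.
\end{lemma}

\pf
Let $r:=\delta_D(y)/8$ and $a:=a(r,z)$. We have $\delta_D(x_0)>24r$, and for $\xi\in B_y$
$$
4r\le\delta_D(\xi)\le 12r,\qquad 3r\le|\xi-a|\le 8(\beta+1)r .
$$
In particular, $x_0$ and $B_y$ lie outside $B(z,4r)$.

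Fix $x\in B_y$. For $\xi\in B_y$ the balls $B(a,\kappa r)$ and $B(\xi,\kappa r)$ lie in $D\setminus\{x_0\}$, and the first also lies in $D\setminus\{x\}$. Apply Theorem \ref{T:H} to $G(x_0,\cdot)$, and (\ref{e:poisson}) with $\rho=\kappa r/2$ to $G(x,\cdot)$. This gives
$$
G(x_0,a)\le c\,G(x_0,\xi)\quad(\xi\in B_y),\qquad\quad \frac1{|B_y|}\int_{B_y}G(x,\xi)\,d\xi\le c\,G(x,a).
$$
Therefore $p_y(x)\le c\,M(x,a)$. Both $G(x,\cdot)$ and $G(x_0,\cdot)$ are regular harmonic in $D\cap B(z,2r)$, so letting $w\to z$ in Theorem \ref{T:BHP} gives $M(x,a)\le c\,M(x,z)$.

Thus $p_y\le C_1M(\cdot,z)$ on $B_y$. By (\ref{e:p}) and Lemma \ref{L:P}(b), everywhere in $D$,
$$
p_y=P_{B_y}p_y\le C_1P_{B_y}M(\cdot,z)\le C_1M(\cdot,z).
$$
\qed

Fix $\beta$ and a finite measure $\nu\ne0$ on $\partial D$, and let $h:=M\nu$. For $v$ harmonic in $D$, define
$$
v^*(z):=\limsup_{A_z^\beta\ni y\to z}\frac{v(y)}{h(y)}
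=\inf_{k\ge1}\ \sup\left\{\frac{v(y)}{h(y)}:\ y\in A_z^\beta,\ |y-z|<\frac1k\right\},\qquad z\in\partial D .
$$
For fixed $y$ the conditions on $z$ are open. So each supremum is lower semicontinuous in $z$, and $v^*$ is a Borel function.

\begin{prop}\label{P:min}
There is $C=C(n,\alpha,\kappa,\beta)$ such that, for every harmonic function $v$ in $D$ and every $\lambda>0$,
$$
\lambda\,M\big(1_{\{v^*>\lambda\}}\,\nu\big)\le C\,v\qquad\mbox{in } D .
$$
\end{prop}

\pf
The set $F:=\{x\in D:\lambda h(x)\le J_1^2\,v(x)\}$ is relatively closed in $D$. Suppose $v^*(z)>\lambda$, and choose $y_k\to z$ in $A_z^\beta$ with $v(y_k)>\lambda h(y_k)$. Theorem \ref{T:H}, applied to $v$ and to $h$ with $\rho=\delta_D(y_k)/2$, shows that $B_{y_k}\subset F$. By (\ref{e:p}) and Lemma \ref{L:key},
$$
M(\cdot,z)=\lim_{k\to\infty}p_{y_k}=\lim_{k\to\infty}P_F\,p_{y_k}\le C_1\,P_FM(\cdot,z).
$$
The set $F$ does not depend on $z$, so we may integrate over $\{v^*>\lambda\}$ with respect to $\nu$. By Tonelli's theorem, the definition of $F$ and Lemma \ref{L:P}(b),
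$$
\lambda\,M\big(1_{\{v^*>\lambda\}}\,\nu\big)\le C_1\,P_F(\lambda h)\le C_1J_1^2\,P_Fv\le C_1J_1^2\,v .
$$
\qed

We write $d\sigma/d\nu$ for the density of the part of $\sigma$ that is absolutely continuous with respect to $\nu$.

\begin{cor}\label{C:bound}
For every finite positive measure $\sigma$ on $\partial D$, we have $(M\sigma)^*\le C\,d\sigma/d\nu$ $\nu$-a.e.
\end{cor}

\pf
Proposition \ref{P:min} and (\ref{e:order}) give $\lambda 1_{\{(M\sigma)^*>\lambda\}}\nu\le C\sigma$. Hence $\lambda\le C\,d\sigma/d\nu$ $\nu$-a.e.\ on $\{(M\sigma)^*>\lambda\}$. Let $\lambda$ run through the positive rationals.
\qed

We can now prove Kim's theorem, together with the value of the limit.

\begin{thm}\label{T:main}
Let $D$ be a bounded $\kappa$-fat open set. Let $h=M\nu$ be a positive singular $(-\Delta)^{\alpha/2}$-harmonic function in $D$, and let $u$ be any nonnegative $(-\Delta)^{\alpha/2}$-harmonic function in $D$. Then there is a finite measure $\mu$ on $\partial D$, depending only on $u$, such that for $\nu$-a.e.\ $z\in\partial D$,
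$$
\lim_{A_z^\beta\ni x\to z}\frac{u(x)}{h(x)}=\frac{d\mu}{d\nu}(z)<\infty\qquad\mbox{for every }\beta>\frac{1-\kappa}{\kappa}.
$$
If $u$ is singular, $\mu$ can be taken to be its Martin measure.
\end{thm}

\pf
The sets $A_z^\beta$ increase with $\beta$, so countably many values of $\beta$ suffice, and we may fix one.

Consider the positive measures $\mu$ on $\partial D$ with $M\mu\le u$. Their masses are at most $u(x_0)$, and each $M(x,\cdot)$ is continuous on the compact set $\partial D$. So they form a nonempty weakly compact set, and we choose $\mu$ in it with the largest mass. If $u$ is singular, its Martin measure is such a choice.

The function $u_0:=u-M\mu$ is nonnegative on $\RR^n$ and harmonic in $D$. By Proposition \ref{P:min},
$$
M\Big(\mu+\frac{\lambda}{C}\,1_{\{u_0^*>\lambda\}}\,\nu\Big)\le M\mu+u_0=u\qquad\mbox{for every }\lambda>0 .
$$
The choice of $\mu$ forces $\nu(u_0^*>\lambda)=0$. Hence $u_0^*=0$ $\nu$-a.e.

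Write $\mu=f\nu+\mu_s$ with $\mu_s\perp\nu$. For rational $q$, let $\sigma_q:=|\mu-q\nu|=|f-q|\,\nu+\mu_s$. Then $|u-qh|\le u_0+M\sigma_q$ in $D$. By Corollary \ref{C:bound}, for all $z$ outside one $\nu$-null set, $f(z)$ is finite and
$$
\limsup_{A_z^\beta\ni x\to z}\left|\frac{u(x)}{h(x)}-f(z)\right|
\le u_0^*(z)+(M\sigma_q)^*(z)+|q-f(z)|\le(C+1)\,|q-f(z)|
$$
for every rational $q$. Let $q\to f(z)$.
\qed

\section{Relative Fatou's Theorem for Feynman--Kac Transforms}

Since the constant in Corollary \ref{C:bound} is immaterial, $M$ may be replaced by any comparable kernel.

\begin{thm}\label{T:K}
Let $K$ be a Borel function on $D\times\partial D$ with $b^{-1}M\le K\le b\,M$ for some $b\ge1$, and write $K\sigma:=\int_{\partial D}K(\cdot,z)\,\sigma(dz)$. If $\mu$ and $\nu\neq0$ are finite positive measures on $\partial D$, then for $\nu$-a.e.\ $z\in\partial D$,
$$
\lim_{A_z^\beta\ni x\to z}\frac{K\mu(x)}{K\nu(x)}=\frac{d\mu}{d\nu}(z)\qquad\mbox{for every }\beta>\frac{1-\kappa}{\kappa}.
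$$
\end{thm}

\pf
Fix $\beta$, and define $f$ and $\sigma_q$ as in the previous proof. Then
$$
\left|\frac{K\mu}{K\nu}-q\right|\le\frac{K\sigma_q}{K\nu}\le b^2\,\frac{M\sigma_q}{M\nu}.
$$
By Corollary \ref{C:bound}, for $\nu$-a.e.\ $z$ and all rational $q$, the upper limit of $|K\mu/K\nu-f(z)|$ at $z$ along $A_z^\beta$ is at most $(b^2C+1)|q-f(z)|$. Let $q\to f(z)$.
\qed

Section 4 of \cite{K} concerns the process killed on leaving $D$ and transformed by a multiplicative functional
$$
\exp\Big(A_t+\sum_{0<s\le t}\Phi(X_{s-},X_s)\Big).
$$
Here the continuous additive functional $A$ and the function $\Phi$ belong to the classes ${\bf S}_\infty$ and ${\bf A}_\infty$ of Chen \cite{C}, and the gauge function is assumed bounded. The starting point there is the Martin theory of Chen and Kim \cite{CK}, in the form recorded in \cite[(4.4) and Theorem 4.6]{K}: the Martin kernel $K$ of the transformed semigroup is comparable to $M$, and each of its nonnegative harmonic functions equals $K\mu$ for a finite measure $\mu$ on $\partial D$. Given these same two facts, the relative Fatou theorem for the transform \cite[Theorem 4.7]{K} is a special case of Theorem \ref{T:K}. The perturbation formula and the uniform integrability arguments used in \cite{K} for this deduction are not needed.

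\end{document}
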